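# A short proof of long-term stability for Hawkes processes on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agathe-Nerine proved that a subcritical network of $N$ Hawkes processes with exponential memory, on a random graph with dilution $\rho_N$, stays $L^2$-close to its macroscopic equilibrium for times polynomial in $N\rho_N$. We give a short, self-contained proof that traps the process in a shrinking box. It uses a geometric series, a Chernoff bound and one exponential moment. It also gives more: closeness of every neuron, for times exponential in $N\rho_N$, whenever $N\rho_N/\log N\to\infty$.

## 1. Introduction

### The model

Let $I=[0,1]$, $x_i=i/N$ and $I_i=(\frac{i-1}N,\frac iN]$. Under $\mathbb P$, let $(\xi_{ij})_{1\le i,j\le N}$ be independent Bernoulli variables with means $\rho_NW(x_i,x_j)$, where $\rho_N\in(0,1]$ and $W:I^2\to[0,1]$. Put
$$D=N\rho_N,\qquad A_{ij}=\xi_{ij}/D .$$

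Fix the graph $\xi$ and a rate $\alpha>0$. Under $\mathbf P$, let $\pi_1,\dots,\pi_N$ be independent unit-rate Poisson measures on $\mathbb R_+^2$. The spike counts $Z_i$, intensities $\lambda_i$ and synaptic currents $X_i$ are defined by
$$Z_i(t)=\int_0^t\!\!\int_0^\infty \mathbf 1_{\{z\le\lambda_i(s)\}}\,\pi_i(ds,dz),\qquad \lambda_i(t)=F\big(X_i(t-),\eta_t(x_i)\big),$$
$$X_i(t)=\sum_j A_{ij}\int_{(0,t]}e^{-\alpha(t-s)}\,dZ_j(s).$$
The profile $X^N(t)$ is the function on $(0,1]$ equal to $X_i(t)$ on $I_i$.

Write $\|\cdot\|$ for the supremum norm and $T_Wg(x)=\int_IW(x,y)g(y)\,dy$. Let $r$ be the spectral radius of $T_W$ on $L^\infty(I)$. We assume the following.

* **(H1)** $F:\mathbb R\times\mathbb R^d\to\mathbb R_+$ satisfies $|F(y,\eta)-F(y',\eta')|\le L|y-y'|+K|\eta-\eta'|$.
* **(H2)** $\eta$ is bounded and measurable, and $\delta_t:=\|\eta_t-\eta_\infty\|\to0$ as $t\to\infty$, for a continuous $\eta_\infty:I\to\mathbb R^d$.
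* **(H3)** $W$ is continuous and $Lr<\alpha$.
* **(H4)** $D/\log N\to\infty$.

The equilibrium $u$, called $X_\infty$ in [1], and its intensity $\ell$ are given by
$$\alpha u=T_W\ell,\qquad \ell=F(u,\eta_\infty).\tag{1}$$

### The known result

**Theorem A** (Agathe-Nerine [1, Theorem 2.12]). *Assume (H1)–(H3) with $L=\|\partial_yF\|$. Assume also that $F$ is $C^2$ with bounded derivatives and nondecreasing in $y$, and that $\eta_\infty$ is Lipschitz. Suppose that $N^{1-2a}\rho_N^4\to\infty$ for some $a\in(0,\frac12)$, or that $F$ is bounded and $N\rho_N^2\to\infty$. Let $m\ge1$ and $t_f>0$. Then, $\mathbb P$-almost surely, for every small $\varepsilon>0$ there is $t_\varepsilon$, independent of $N$, such that*
$$\mathbf P\Big(\sup_{t_\varepsilon\le t\le D^mt_f}\|X^N(t)-u\|_2\ge\varepsilon\Big)\longrightarrow0 .$$

Mean-field limits on bounded time intervals had been obtained earlier in [2, 3, 4]. The later papers [5, 6] prove long-time results near bumps and travelling waves, again by linearising in $L^2$. To my knowledge, the proof in [1] is the only existing proof of Theorem A.

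### What is new

The main contribution is a much shorter proof, given in full in Section 2. It uses no result of [1], and it yields a stronger statement.

**Theorem B.** *Assume (H1)–(H4). Then (1) has a unique continuous solution $u$. For every $\varepsilon>0$ there are deterministic constants $t_\varepsilon,c_\varepsilon>0$, independent of $N$, with the following property. $\mathbb P$-almost surely, for every $\varepsilon>0$, all large $N$ and all $T\ge t_\varepsilon$,*
$$\mathbf P\Big(\sup_{t_\varepsilon\le t\le T}\|X^N(t)-u\|\ge\varepsilon\Big)\le 2N(1+\alpha T)\,e^{-c_\varepsilon D}.\tag{2}$$

**Theorem B implies Theorem A.** Either dilution condition of Theorem A gives $D/\sqrt N\to\infty$, hence (H4). By (H4), the right side of (2) tends to $0$ for $T=e^{c_\varepsilon D/2}$. This $T$ eventually exceeds $D^mt_f$, and $\|\cdot\|_2\le\|\cdot\|$.

Theorem B thus improves the time scale, the norm and the dilution condition, and it needs neither smoothness nor monotonicity of $F$. An extension to sub-exponential times was anticipated in [1, §2.4]. Section 3 also recovers the extension to discontinuous $W$ stated in [1, §2.3.4].

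### Why the proof is simpler

The proof in [1] has five parts:

1. convergence of the macroscopic equation as $t\to\infty$;
2. a law of large numbers on bounded time intervals;
3. a spectral analysis of the linearised semigroup, with moment bounds for an $L^2$-valued stochastic convolution;
4. bounds on the centred adjacency matrix applied to the vector of intensities, which itself depends on the graph;
5. a quadratic Grönwall lemma, iterated over time blocks.

None of these is needed here. Since $A$ has nonnegative entries, it preserves coordinatewise inequalities. So it suffices to know how $A$ acts on three *deterministic* vectors: $\mathbf 1$, $\ell$, and a weight $v$ supplied by subcriticality. These three estimates show that the drift points into a box around $u$ with sides proportional to $v$. The box starts large enough to contain the initial state and then shrinks. A single exit estimate therefore handles both the approach to equilibrium and the long stay there.

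The tools are classical. Positive weights come from the theory of nonnegative matrices [7], and contracting rectangles from reaction–diffusion equations [8]. Lemma 3 is an exponential drift bound in the manner of Hajek [9]. Related estimates for jump processes appear in [10, §4.2] and [11, §2.2]. What is new is that together they give the whole theorem.

## 2. Proof of Theorem B

The process is constructed spike by spike. It does not explode, because its total rate is bounded by an affine function of the number of past spikes. Almost surely no two spikes are simultaneous. The only fact from stochastic calculus that we use is the defining property of an intensity:
$$\mathbf E\int H\,dZ_j=\mathbf E\int H\lambda_j\,dt\qquad\text{for predictable }H\ge0 .\tag{3}$$
We also use the inequality
$$e^z-1\le z+z^2\qquad(|z|\le1).\tag{4}$$
For a function $g$ on $I$, write $g_i=g(x_i)$ and $(Ag)_i=\sum_jA_{ij}g_j$.

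### The weight and the equilibrium

**Lemma 1.** *There is a continuous function $v\ge3$ with $L\,T_Wv=\alpha(v-3)$. Equation (1) has a unique continuous solution $u$.*

*Proof.* Take $v=3\sum_{k\ge0}(LT_W/\alpha)^k\mathbf 1$. The terms are continuous and nonnegative, and the series converges uniformly because $Lr<\alpha$.

Let $\Phi g=\alpha^{-1}T_WF(g,\eta_\infty)$. If $|g-\tilde g|\le sv$ for a constant $s$, then
$$|\Phi g-\Phi\tilde g|\le s(v-3)\le(1-3/\|v\|)\,sv .$$
So $\Phi$ is a contraction of $C(I)$ for the complete norm $\|g/v\|$, and $u$ is its unique fixed point. ∎

### The graph

**Lemma 2.** *For each $N$, let $g\in\mathbb R^N$ be deterministic, with entries bounded uniformly in $N$. Then, $\mathbb P$-almost surely,*
$$\max_i\Big|(Ag)_i-\frac1N\sum_jW(x_i,x_j)g_j\Big|\to0 .$$
*In particular, for each $g\in C(I)$, almost surely $\max_i|(Ag)_i-T_Wg(x_i)|\to0$.*

*Proof.* We may assume $|g_j|\le1$. Fix $i$, and put $S=\sum_j\xi_{ij}g_j=D(Ag)_i$ and $p_j=\mathbb E\xi_{ij}$, so that $\sum_jp_j\le D$. By (4), for $|\theta|\le1$,
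$$\mathbb Ee^{\theta S}=\prod_j\big(1+p_j(e^{\theta g_j}-1)\big)\le\exp(\theta\,\mathbb ES+\theta^2D).$$
For $0<a\le1$, Markov's inequality with $\theta=\pm a$ gives
$$\mathbb P(|S-\mathbb ES|\ge2aD)\le2e^{-a^2D}.$$
By (H4), $\sum_N Ne^{-a^2D}<\infty$. A union bound over $i$ and the Borel–Cantelli lemma give the first claim. The second follows because $W(x,y)g(y)$ is uniformly continuous, so its Riemann sums in $y$ converge uniformly in $x$. ∎

### Exit from a box

Put $\Lambda_i(t)=\sum_jA_{ij}\lambda_j(t)\ge0$. The current $X_i$ jumps by $1/D$ at rate $D\Lambda_i$, and $X_i'=-\alpha X_i$ between jumps. In the next lemma, the second inequality in (5) says that the drift points into the moving box.

**Lemma 3.** *Fix $N$ and the graph. Let $\kappa,C>0$, let $w_1,\dots,w_N$ be deterministic $C^1$ functions on $[0,\infty)$, and set*
$$\tau=\inf\{t\ge0:\ |X_i(t)-u_i|\ge w_i(t)\text{ for some }i\}.$$
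*Suppose that, for every $i$, $|X_i(0)-u_i|\le w_i(0)-\kappa$ and*
$$\Lambda_i\le C,\qquad|\Lambda_i-\alpha u_i|\le w_i'+\alpha w_i-2\alpha\kappa\qquad\text{at all times }0<t\le\tau.\tag{5}$$
*Then, with $\theta=\min(1,\alpha\kappa/C)$, for all $T\ge0$,*
$$\mathbf P(\tau\le T)\le2N(1+\alpha T)\,e^{-\theta\kappa D}.$$

*Proof.* Fix $i$ and a sign $\sigma=\pm1$, and put
$$U=\sigma(X_i-u_i)-w_i+\kappa,\qquad G=e^{\theta DU}.$$
Then $G(0)\le1$. Between jumps,
$$U'=-\alpha\sigma X_i-w_i'=-\alpha U-\sigma\alpha u_i-(w_i'+\alpha w_i-\alpha\kappa).$$
By (5) and $\theta\Lambda_i\le\alpha\kappa$, it follows that before time $\tau$,
$$U'+\sigma\Lambda_i+\theta\Lambda_i\le-\alpha U.\tag{6}$$

Each jump of $X_i$ multiplies $G$ by $e^{\sigma\theta}$, so
$$G(t)=G(0)+\int_0^t\theta D\,U'G\,ds+(e^{\sigma\theta}-1)\sum_j\xi_{ij}\int_{(0,t]}G(s-)\,dZ_j(s).$$
Before time $T\wedge\tau$, the quantities $G$, $U'$ and $\Lambda_i$ are bounded by deterministic constants. Hence (3) gives
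$$\mathbf E\,G(T\wedge\tau)=G(0)+\mathbf E\int_0^{T\wedge\tau}DG\,\big[\theta U'+(e^{\sigma\theta}-1)\Lambda_i\big]\,ds .$$
By (4) and (6), the integrand is at most $-\alpha\,(\theta DU)\,e^{\theta DU}$. This is at most $\alpha$, because $-ye^y\le1$ for every real $y$. Therefore
$$\mathbf E\,G(T\wedge\tau)\le1+\alpha T .$$

If $\tau\le T$, then by right-continuity one of the $2N$ pairs $(i,\sigma)$ has $U(\tau)\ge\kappa$, so that $G(T\wedge\tau)\ge e^{\theta\kappa D}$. Markov's inequality and a union bound finish the proof. ∎

### Choosing the box

Given $\varepsilon>0$, put $\kappa=\varepsilon/(10\|v\|)$ and $\gamma=\alpha/\|v\|$. Since $\delta_t$ is bounded and tends to $0$, there is $B\ge\|u\|$ such that $2K\delta_t/\alpha\le\kappa+Be^{-\gamma t}$ for all $t\ge0$. Set
$$b(t)=4\kappa+Be^{-\gamma t},\qquad w_i(t)=b(t)\,v_i .$$
As $X_i(0)=0$, we have $|X_i(0)-u_i|\le B\le w_i(0)-\kappa$. Also
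$$w_i'\ge-\alpha b,\qquad 2K\delta_t\le\alpha(b-3\kappa).\tag{7}$$

Apply Lemma 2 to $\mathbf 1$, $v$ and $\ell$, which do not depend on $\varepsilon$. By Lemma 1 and (1), almost surely, for all large $N$ and all $i$,
$$(A\mathbf 1)_i\le2,\qquad L(Av)_i\le\alpha(v_i-2),\qquad|(A\ell)_i-\alpha u_i|\le\alpha\kappa .\tag{8}$$

We now check (5). For $0<t\le\tau$ we have $|X_j(t-)-u_j|\le b(t)v_j$ for every $j$, so (H1) gives
$$|\lambda_j(t)-\ell_j|\le L\,b(t)v_j+K\delta_t .\tag{9}$$
Multiply by $A_{ij}\ge0$, sum over $j$, and use (7) and (8):
$$\begin{aligned}|\Lambda_i-\alpha u_i|&\le|(A\ell)_i-\alpha u_i|+b\,L(Av)_i+K\delta_t(A\mathbf 1)_i\\&\le\alpha\kappa+\alpha b(v_i-2)+\alpha(b-3\kappa)\\&=\alpha w_i-\alpha b-2\alpha\kappa\\&\le w_i'+\alpha w_i-2\alpha\kappa .\end{aligned}\tag{10}$$
The third line also gives $\Lambda_i\le C:=\alpha\|u\|+\alpha b(0)\|v\|$. So Lemma 3 applies, and $\mathbf P(\tau\le T)$ is at most the right side of (2), with $c_\varepsilon=\kappa\min(1,\alpha\kappa/C)$.

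Finally, choose $t_\varepsilon>0$ with $Be^{-\gamma t_\varepsilon}\le\kappa$. On $\{\tau>T\}$, for all $t\in[t_\varepsilon,T]$ and all $i$,
$$|X_i(t)-u_i|\le5\kappa\|v\|=\varepsilon/2 .$$
For large $N$, the continuous function $u$ varies by at most $\varepsilon/4$ on each $I_i$. Hence $\|X^N(t)-u\|\le3\varepsilon/4$ throughout $[t_\varepsilon,T]$. This proves Theorem B, and with it Theorem A. ∎

**Intensities.** On the same event and time interval, (7) and (9) give $\max_i|\lambda_i(t)-\ell_i|\le(L+\alpha)\varepsilon$. Since $\ell$ is continuous, this also proves the corresponding statement for the intensity profile, [1, Corollary 2.13].

## 3. Discontinuous kernels

This section is not needed for Theorems A and B. In [1, §2.3.4], Theorem A is extended to certain discontinuous $W$, including block models and nearest-neighbour models. The conditions imposed there include
$$R_N:=\frac1N\sum_ie_i\to0,\qquad\text{where }e_i=\sum_j\int_{I_j}|W(x_i,x_j)-W(x_i,y)|\,dy,$$
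and
$$S_N:=\sum_i\int_{I_i}\int_I|W(x_i,y)-W(x,y)|^2\,dy\,dx\to0 .$$
These two conditions suffice. We only have to widen the box in $o(N)$ coordinates.

**Proposition 4.** *In (H3), replace continuity of $W$ by the assumptions that $W$ is Borel and $R_N,S_N\to0$. Then Theorem B holds with $u$ the unique bounded Borel solution of (1), and with $\|\cdot\|_2$ in place of $\|\cdot\|$ in (2).*

*Proof.* The proof of Lemma 1 works in the space of bounded Borel functions, since $\|T_W^{k+1}\mathbf 1\|\le\|T_W^k\|_{L^\infty\to L^\infty}$.

Let $\bar g$ be the step function equal to $g_i$ on $I_i$. If $g=T_Wf$ with $f$ bounded, Cauchy–Schwarz gives $\|\bar g-g\|_2^2\le\|f\|^2S_N$. Thus $\|\bar g-g\|_2\to0$ for $g=u$ and $g=v$. The same follows for $g=\ell$, by (H1) and the continuity of $\eta_\infty$. Moreover,
$$\Big|\frac1N\sum_jW(x_i,x_j)g_j-T_Wg(x_i)\Big|\le\|g\|\,e_i+\|\bar g-g\|_2 .\tag{11}$$
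The deterministic set $J=\{i:e_i>\sqrt{R_N}\}$ has at most $N\sqrt{R_N}$ elements.

Keep $\kappa$, $b$ and $t_\varepsilon$ from Section 2, and now set
$$C=2\big(\|\ell\|+Lb(0)\|v\|+K\sup_t\delta_t\big)+\alpha\kappa,\qquad M=C/\alpha+\|u\|+2\kappa,$$
$$w_i=b\,v_i+M\mathbf 1_J(i).$$
By (11) and the first claim of Lemma 2, which does not use continuity, the following hold almost surely for large $N$:

* for all $i$, $(A\mathbf 1)_i\le2$ and $LM(A\mathbf 1_J)_i\le\alpha\kappa/2$;
* for $i\notin J$, $L(Av)_i\le\alpha(v_i-2)$ and $|(A\ell)_i-\alpha u_i|\le\alpha\kappa/2$.

The right side of (9) gains the term $LM\mathbf 1_J(j)$. Summing against $A_{ij}$ gives $\Lambda_i\le C$ up to time $\tau$, for all $i$. For $i\notin J$, the computation (10) is unchanged, except that two errors $\alpha\kappa/2$ replace the single error $\alpha\kappa$. For $i\in J$,
$$|\Lambda_i-\alpha u_i|\le C+\alpha\|u\|=\alpha M-2\alpha\kappa\le w_i'+\alpha w_i-2\alpha\kappa .$$
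So Lemma 3 applies. On $\{\tau>T\}$, for $t\in[t_\varepsilon,T]$,
$$\|X^N(t)-u\|_2\le\varepsilon/2+MR_N^{1/4}+\|\bar u-u\|_2 ,$$
and the right side is less than $\varepsilon$ for large $N$. ∎
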